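\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Bint}{B^{\mathrm{int}}}
\newcommand{\Mst}{M^{\mathrm{st}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\IC}{IC}
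\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\title[$\chi$-Independence via the Residue Theorem]{$\chi$-Independence for Warped Local Curves via the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavlakovi\'c proved that the BPS invariants of a warped local curve do not depend on the Euler characteristic, using the Maulik--Shen support theorem and the BPS decomposition theorem. We give a short proof which needs neither. After adding poles and flags, the non-integral spectral curves lie in the zero loci of functions without critical points. This reduces the problem to integral curves, where one can tensor with a line bundle of degree one.
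\end{abstract}

\maketitle

\section{Introduction}

Maulik and Toda \cite{MT18,Tod23} define the Gopakumar--Vafa (BPS) invariants of a Calabi--Yau threefold through moduli spaces of one-dimensional sheaves. The definition involves a choice of Euler characteristic, and Toda conjectured that the result does not depend on it. Pavlakovi\'c \cite{Pav26} proved this for the following threefolds.

Let $C$ be a smooth projective complex curve of genus $g\geq0$, let $L$ be a line bundle on $C$ with $\deg L>2g-2$, and let $\pi\colon Y=\tot_C(L)\to C$ be its total space. A class $c\in H^1(Y,\omega_Y)$ defines an $\omega_Y$-torsor $q\colon X_c\to Y$. The threefold $X_c$ is called a \emph{warped local curve}.

Fix $r>0$. Write $\Mf_{X_c}(m)$ for the stack of compactly supported semistable pure one-dimensional sheaves $F$ on $X_c$ with $(\pi\circ q)_\#[F]=r[C]$ and $\chi(F)=m$. We have the good moduli morphism and the Hilbert--Chow morphism
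\[
\Mf_{X_c}(m)\xrightarrow{\ p\ }M_{X_c}(m)\xrightarrow{\ \HC\ }\Chow_{r[C]}(X_c).
\]
The stack has a natural d-critical structure, which we orient as in \cite{Pav26}; see Section~\ref{sec:chart}. It therefore carries a perverse sheaf of vanishing cycles $\phi_{\Mf_{X_c}(m)}$ \cite{BBBJ15}. With $\cH^i$ denoting perverse cohomology, the BPS sheaf is $\phi_{M_{X_c}(m)}:=\cH^1(p_*\phi_{\Mf_{X_c}(m)})$, and the BPS invariants are given by
\[
\sum_{i\in\Z}\chi\bigl(\cH^i(\HC_*\phi_{M_{X_c}(m)})\bigr)y^i=\sum_{k\geq0}n_{k,r[C],m}\,(y^{1/2}+y^{-1/2})^{2k}.
\]

\begin{introthm}[= Corollary \ref{cor:main}]\label{thm:1}
For all $m,m',i\in\Z$ there is an isomorphism of perverse sheaves
\[
\cH^i(\HC_*\phi_{M_{X_c}(m)})\cong\cH^i(\HC_*\phi_{M_{X_c}(m')}).
\]
Hence the two sides have the same Euler characteristic, and $n_{k,r[C],m}=n_{k,r[C],m'}$ for all $k$.
\end{introthm}

The equality of Euler characteristics is the main theorem of \cite{Pav26}. Like that paper, we follow Kinjo--Koseki \cite{KK26} in reducing to Higgs bundles. Let $\Mf_L(m)$ be the smooth stack of semistable $L$-valued Higgs bundles of rank $r$ and Euler characteristic $m$. Let $p\colon\Mf_L(m)\to M_L(m)$ be its good moduli space and $h\colon M_L(m)\to B_L$ the Hitchin morphism, and set
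\begin{equation}\label{eq:PK}
\cP_L(m):=\cH^1(p_*\IC_{\Mf_L(m)}),\qquad \cK^i_L(m):=\cH^i(h_*\cP_L(m)).
\end{equation}

\begin{introthm}[= Theorem \ref{thm:higgs}]\label{thm:2}
Up to isomorphism, $\cK^i_L(m)$ does not depend on $m$.
\end{introthm}

This is where the difficulty lies. For $g\geq2$ it follows from the main theorem of Maulik--Shen \cite{MS23}. Their proof extends Ng\^o's support theorem \cite{Ngo10} to singular spaces, and uses a group scheme action, a freeness theorem, weights over finite fields, and dimension estimates for Hitchin fibres. We replace all of this with three steps.
\begin{enumerate}
\item Vanishing cycles of a quadratic form allow us to enlarge $L$. So we may assume that $L=\omega_C(D)$ with $D$ reduced.
\item Adding flags over $D$ gives a smooth variety $N$, proper over $M_L(m)$, on which the eigenvalues of the residues are functions. By Serre duality, no proper partial sum of them has a critical point. By the residue theorem, some such sum vanishes whenever the spectral curve is not integral. It follows that $\cK^i_L(m)$ is determined by its restriction to the locus of integral spectral curves.
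\item On that locus stability is automatic, and tensoring with a line bundle of degree one changes $m$ to $m+1$.
\end{enumerate}
The argument is the same in every genus. It does not give the explicit formula for $\cK^i_L(m)$ found in \cite{MS23}, which is not needed.

The passage from Theorem~\ref{thm:2} to Theorem~\ref{thm:1} is also shorter than in \cite{Pav26}. Vanishing cycles commute with each of the four functors in \eqref{eq:PK}, so the BPS decomposition theorem, the Thom--Sebastiani isomorphism and monodromic mixed Hodge modules drop out. We also need no formula for the potential.

Beyond classical facts about moduli spaces and perverse sheaves, we quote two general tools. The first is that good moduli morphisms behave like proper maps (Theorem~\ref{thm:good}), which is one of the ingredients of the BPS decomposition theorem. The second is the critical locus formalism of Section~\ref{sec:cy}, through which the orientation in Theorem~\ref{thm:1} is defined. Neither compares different values of $m$.

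\subsection*{Relation to Other Work}
The critical chart for $X_c$, the comparison of semistability and the uniqueness of lifts of curves are due to Pavlakovi\'c \cite{Pav26}, building on \cite{KM24,KK26}. We prove what we use of them. Step (1) is a device of Maulik--Shen \cite[Theorem 4.5]{MS21}. Lemma~\ref{lem:IC} is known, and its proof is a form of the virtual smallness estimate of Meinhardt--Reineke \cite{MR19,Mei15}. Step (3) is close to the homotopy lemma of Laumon--Ng\^o \cite{LN08}.

The variety $N$ was studied by Logares--Martens \cite{LM10} as a global Grothendieck--Springer resolution. Making eigenvalues generic in order to exclude subobjects is a familiar method \cite{CBVdB04,HLRV11}. The closest precedent for step (2) is in Hausel--Mellit--Minets--Schiffmann \cite{HMMS22}, who use generic residues to pass from integral spectral curves to the whole parabolic moduli space in their proof of $P=W$. Our contribution is to use this idea to control supports for the singular spaces $M_L(m)$. A different route to $\chi$-independence, through Hecke operators, is developed for symplectic surfaces in \cite{DHKSV26}.

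\subsection*{Plan of the Paper}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:charts} passes from $X_c$ to $L$, and from $L$ to a larger line bundle. Section~\ref{sec:chi} carries out steps (2) and (3) and proves both theorems.

\subsection*{Notation and Conventions}
We work over $\C$, with constructible sheaves of $\Q$-vector spaces and derived functors. Sheaves on closed subspaces are identified with their extensions by zero. For a smooth stack $\mathfrak U$ we put $\IC_{\mathfrak U}=\Q_{\mathfrak U}[\dim\mathfrak U]$. Moduli spaces may be empty. For some definitions of the Chow variety, $\HC$ is a morphism only after seminormalisation. This changes neither the topology nor the constructible sheaves, so we ignore it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set-Up}
For the following facts see \cite{BNR89,Nit91,BR94}. An $L$-valued Higgs bundle is a vector bundle $E$ on $C$ with a map $\theta\colon E\to E\otimes L$. Equivalently, it is a compactly supported pure one-dimensional sheaf on $Y$. The stack $\Mf_L(m)$ is of finite type with affine diagonal, and the points of $M_L(m)$ are the polystable Higgs bundles. The characteristic polynomial defines a proper morphism
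\[
h\colon M_L(m)\to B_L:=\bigoplus_{k=1}^rH^0(C,L^k).
\]
A point $a\in B_L$ defines a spectral curve $C_a\subset Y$, and a sheaf with characteristic polynomial $a$ has fundamental cycle $[C_a]$. Every compact effective one-cycle on $Y$ of degree $r$ over $C$ is $[C_a]$ for a unique $a$. We write $\Bint\subset B_L$ for the open set on which $C_a$ is integral.

Put $\ell=\deg L$. For Higgs bundles $E'$ and $E''$, the groups $\Ext^i(E',E'')$ are the hypercohomology groups of $\mathcal{H}om(E',E'')\to\mathcal{H}om(E',E'')\otimes L$. Serre duality and Riemann--Roch give
\begin{gather}
\Ext^2(E',E'')\cong\Hom(E'',E'\otimes\omega_C\otimes L^{-1})^\vee,\label{eq:serre}\\
\textstyle\sum_i(-1)^i\dim\Ext^i(E',E'')=-\ell\,\rk E'\,\rk E''.\label{eq:rr}
\end{gather}
As $\deg(\omega_C\otimes L^{-1})<0$, the group \eqref{eq:serre} vanishes if $E'$ and $E''$ are semistable of equal slope. So $\Mf_L(m)$ is smooth of dimension $n:=\ell r^2$. Over the stable locus $\Mst\subset M_L(m)$ the map $p$ is a $\Gm$-gerbe, and $\Mst$ is smooth of dimension $n+1$.

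\subsection{Vanishing Cycles}
For a regular function $f$, let $\phi_f$ be the sum, over all $t\in\C$, of the perverse vanishing cycle functors along $f^{-1}(t)$. We use these standard properties \cite{Dim04}:
\begin{itemize}
\item[(V1)] $\phi_f$ commutes with $\cH^i$, with proper pushforward and with smooth pullback;
\item[(V2)] $\phi_f\Q=0$ if $f$ is a function without critical points on a smooth variety;
\item[(V3)] $\phi_fA\cong A$ if $A$ is supported in $f^{-1}(0)$.
\end{itemize}
We also use the decomposition theorem for proper maps of varieties \cite{BBD82}, and the following general form of an approximation argument of Davison--Meinhardt \cite[Section 4.1]{DM20}.

\begin{theorem}[{\cite[Theorem 5.1 and Corollary A.2]{Kin24}}]\label{thm:good}
Let $\mathfrak U$ be a smooth Artin stack of finite type with affine diagonal and with a good moduli space $p\colon\mathfrak U\to U$. Then $p_*\IC_{\mathfrak U}$ is pure, hence a direct sum of shifted simple perverse sheaves. For every regular function $f$ on $U$, we have $p_*\phi_{f\circ p}\IC_{\mathfrak U}\cong\phi_fp_*\IC_{\mathfrak U}$.
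\end{theorem}

\begin{corollary}\label{cor:transfer}
Let $f$ be a regular function on $B_L$. Suppose that $\Phi=\phi_{f\circ h\circ p}\IC_{\Mf_L(m)}$ is supported on a closed substack $\mathfrak Z$, with good moduli space $p_Z\colon\mathfrak Z\to Z$. Then $Z$ is a closed subscheme of $M_L(m)$, and
\[
\cH^i\bigl((h|_Z)_*\cH^1(p_{Z,*}\Phi)\bigr)\cong\phi_f\cK^i_L(m).
\]
\end{corollary}

\begin{proof}
The first claim is \cite[Lemma 4.14]{Alp13}. The left-hand side is therefore $\cH^i(h_*\cH^1(p_*\Phi))$. Vanishing cycles commute with $p_*$ by Theorem~\ref{thm:good}, and with $\cH^1$, $h_*$ and $\cH^i$ by (V1).
\end{proof}

\subsection{Critical Loci and Deformed Calabi--Yau Completions}\label{sec:cy}
For a smooth quasi-projective variety $V$, let $\mathbf M_V$ be the derived stack of compactly supported perfect complexes. The Hochschild--Kostant--Rosenberg isomorphism gives inclusions $H^1(Y,\Omega^1_Y)\subset\HH_0(\Perf Y)$ and $H^1(Y,\omega_Y)\subset\HH_1(\Perf Y)$. It is compatible with pullback and takes Connes' operator to the de Rham differential. Thus a class $w\in H^1(Y,\Omega^1_Y)$ gives a negative cyclic class $\delta w$ lifting $dw$.

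The class $w$ also gives a regular function $f_w$ on $\mathbf M_Y$. Its value at $G$ is the image of $w$ under the map $\HH_0(\Perf Y)\to\HH_0(\Perf\C)=\C$ induced by the functor $R\Hom(-,G)^\vee$.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{itemize}
\item[(a)] \textup{\cite[Theorem 4.3 and Section 2.5]{KM24}} The class $c$ has a unique negative cyclic lift $\tilde c$. The Calabi--Yau category $\Perf X_c$ is equivalent to the deformed Calabi--Yau completion $\Pi_3(\Perf Y,\tilde c)$, compatibly with the functors from $\Perf Y$.
\item[(b)] \textup{\cite[Corollary 6.19]{BCS24}} The moduli stack of objects of $\Pi_3(\Perf Y,\delta w)$ is equivalent over $\mathbf M_Y$ to the derived critical locus of $f_w$, as a $(-1)$-shifted symplectic stack.
\item[(c)] \textup{\cite[Lemma A.10 and Proposition 2.4]{KK26}} If $f$ is a function on a smooth Artin stack $\mathfrak U$, then the canonical bundle of $\mathfrak U$ orients the d-critical stack $\Crit(f)$. The associated perverse sheaf is $\phi_f\IC_{\mathfrak U}$.
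\end{itemize}
\end{theorem}

\section{Global Critical Charts}\label{sec:charts}

\subsection{The Chart for a Warped Local Curve}\label{sec:chart}
Recall that $\omega_Y\cong\pi^*(\omega_C\otimes L^{-1})$. The affine morphism $X_c\to C$ is finite on every compact subscheme. Hence a compactly supported sheaf $F$ on $X_c$ is pure of dimension one exactly when $q_*F$ is, and the two have the same slope.

\begin{lemma}\label{lem:ss}
Such a sheaf $F$ is semistable if and only if $G=q_*F$ is semistable.
\end{lemma}

\begin{proof}
A destabilising subsheaf of $F$ pushes forward to one of $G$. Conversely, suppose that $G$ is unstable, with maximal destabilising subsheaf $G_1$. In a local trivialisation of the torsor, the fibre coordinate acts as a map $G\to G\otimes\omega_Y$. Two such maps differ by multiplication by a section of $\omega_Y$, so together they induce a global map $G_1\to(G/G_1)\otimes\omega_Y$. This map is zero, because all Harder--Narasimhan slopes of the target are smaller than the slope of $G_1$. Thus $G_1$ is a $q_*\cO_{X_c}$-submodule, and it destabilises $F$.
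\end{proof}

\begin{proposition}\label{prop:chart}
There is a regular function $f$ on $B_L$ such that, for every $m$, the map $q_*$ identifies the d-critical stack $\Mf_{X_c}(m)$ with $\Crit(f\circ h\circ p)\subset\Mf_L(m)$.
\end{proposition}

\begin{proof}
Scaling the fibres of $\pi$ acts on $\pi_*\omega_Y=\bigoplus_{k\geq1}\omega_C\otimes L^{-k}$ with positive weights $k$. Write $c=\sum_kc_k$ accordingly, and let $\xi$ be the Euler vector field. By Cartan's formula, $w=\sum_kk^{-1}\iota_\xi c_k$ satisfies $dw=c$. Hence $\tilde c=\delta w$, and parts (a) and (b) of Theorem~\ref{thm:quoted} identify $q_*\colon\mathbf M_{X_c}\to\mathbf M_Y$ with the derived critical locus of $f_w$. By the vanishing of \eqref{eq:serre}, the smooth stack $\Mf_L(m)$ is open in $\mathbf M_Y$. By Lemma~\ref{lem:ss}, its preimage has classical truncation $\Mf_{X_c}(m)$.

It remains to descend $f_w$ to $B_L$. By additivity of Hochschild homology \cite{Kel99}, the number $f_w(G)$ is additive in short exact sequences. It vanishes for a skyscraper sheaf $\cO_y$, because $R\Hom(-,\cO_y)^\vee$ is pullback to the point $y$, which kills $H^1(Y,\Omega^1_Y)$. In the Grothendieck group of compactly supported sheaves, two one-dimensional sheaves with the same cycle differ by a combination of skyscrapers. So if $G$ has characteristic polynomial $a$, then
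\[
f_w(G)=f_w(\cO_{C_a})=:f(a).
\]
The function $f$ is regular because the spectral curves form a flat family, and it does not involve $m$. The functions $f_w$ and $f\circ h\circ p$ agree at all points of the reduced stack $\Mf_L(m)$, so they are equal there.
\end{proof}

We orient $\Mf_{X_c}(m)$ by this chart and Theorem~\ref{thm:quoted}(c). The primitive $w$ is the one used in \cite{Pav26}, so the orientation is also the same. Corollary~\ref{cor:transfer} shows that $h_{X_c}:=h|_{M_{X_c}(m)}$ is proper and that
\begin{equation}\label{eq:XtoL}
\cH^i(h_{X_c,*}\phi_{M_{X_c}(m)})\cong\phi_f\cK^i_L(m).
\end{equation}

\subsection{Adding Poles}
Let $D'$ be a reduced effective divisor on $C$ and put $L'=L(D')$. Then $B_L$ is a linear subspace of $B_{L'}$, and $\Mf_L(m)$ is the closed substack of $\Mf_{L'}(m)$ on which $\theta|_{D'}=0$.

\begin{proposition}\label{prop:poles}
There is a regular function $f'$ on $B_{L'}$ such that $\cK^i_L(m)\cong\phi_{f'}\cK^i_{L'}(m)$ for all $i$ and $m$.
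\end{proposition}

\begin{proof}
Trivialise $L'|_{D'}$. Restriction to $D'$ defines
\[
\ev\colon\Mf_{L'}(m)\to\prod_{x\in D'}[\mathfrak{gl}_r/\mathrm{GL}_r].
\]
The deformation complex of $E|_{D'}$ is the restriction to $D'$ of the deformation complex of $E$. So the relative obstruction space of $\ev$ at $E$ is $\Ext^2(E,E(-D'))$, computed for $L'$-valued Higgs bundles. By \eqref{eq:serre} for $L'$, it is dual to $\Hom(E,E\otimes\omega_C\otimes L^{-1})$, which vanishes by semistability. Hence $\ev$ is smooth.

The quadratic form $\sum_x\tr(A_x^2)$ on $\prod_x\mathfrak{gl}_r$ is non-degenerate. Its vanishing cycles are thus a shifted rank one local system on $\prod_x[0/\mathrm{GL}_r]$, which is trivial since $\mathrm{GL}_r$ is connected. The pullback $\sum_x\tr(\theta(x)^2)$ of the form is a polynomial $f'$ in the coefficients of the characteristic polynomial, and $f'$ does not involve $m$. By (V1),
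\[
\phi_{f'\circ h\circ p}\IC_{\Mf_{L'}(m)}\cong\IC_{\Mf_L(m)}.
\]
Now apply Corollary~\ref{cor:transfer} for $L'$.
\end{proof}

\section{\texorpdfstring{$\chi$}{chi}-Independence}\label{sec:chi}

\subsection{The First Perverse Cohomology Sheaf}

\begin{lemma}\label{lem:IC}
The sheaf $\cP_L(m)$ is the intermediate extension of $\Q_{\Mst}[n+1]$.
\end{lemma}

\begin{proof}
Since $p$ is a $\Gm$-gerbe over $\Mst$, the restriction of $\cP_L(m)$ to $\Mst$ is $\Q[n+1]$. By Theorem~\ref{thm:good}, $\cP_L(m)$ is semisimple and $\cP_L(m)[-1]$ is a direct summand of $p_*\Q[n]$. So it suffices to exclude a simple summand whose support $Z$ misses $\Mst$.

Suppose there is one, and let $z\in Z$ be general. Applying Verdier duality and taking the stalk at $z$, we find $H_c^{n-1-\dim Z}(p^{-1}(z),\Q)\neq0$. Hence
\begin{equation}\label{eq:small}
n-1\leq\dim Z+2\dim p^{-1}(z).
\end{equation}
Write $z=E_1\oplus\dots\oplus E_k$, where $E_j$ is stable of rank $r_j$ and $k\geq2$. As $z$ is general,
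\[
\dim Z\leq\sum_j(\ell r_j^2+1).
\]
Every object of $p^{-1}(z)$ has a filtration whose quotients are the $E_j$ in some order. For a given order, the stack of such filtered objects is obtained from $(B\Gm)^k$ by a tower of fibrations with fibres $[\Ext^1/\Hom]$. By \eqref{eq:rr} and the vanishing of $\Ext^2$, its dimension is $-k+\ell\sum_{j<j'}r_jr_{j'}$. Forgetting the filtration is representable, so this number bounds $\dim p^{-1}(z)$. The right-hand side of \eqref{eq:small} is therefore at most $\ell r^2-k\leq n-2$, a contradiction.
\end{proof}

\subsection{Flags and Residues}
In this subsection $L=\omega_C(D)$, where $D$ is a reduced effective divisor of degree at least $3$. A Higgs field then has a residue in $\operatorname{End}(E_x)$ at each $x\in D$. A \emph{parabolic Higgs bundle} is a Higgs bundle together with a complete descending flag in each of these fibres, preserved by the residue.

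Put $\Lambda=D\times\{1,\dots,r\}$. For $t\in\C^\Lambda$ and $I\subset\Lambda$, write $t_I=\sum_{(x,j)\in I}t_{x,j}$. Choose rational weights $0<\alpha_{x,1}<\dots<\alpha_{x,r}$ which are small and general, in the sense that
\[
\alpha_\Lambda<1/r^2,\qquad \alpha_I/|I|\neq\alpha_\Lambda/|\Lambda|\quad\text{for }\emptyset\neq I\subsetneq\Lambda.
\]
A subbundle $E'\subset E$ of rank $r'$ has parabolic slope $(\deg E'+\alpha_I)/r'$. Here $I$ records the steps at which the induced flags on $E'$ jump, so $|I|=r'\deg D$. Suppose $0<r'<r$. If $E'$ and $E$ have different slopes, the difference exceeds $1/r^2$, so their parabolic slopes are ordered in the same way. If they have equal slopes, their parabolic slopes differ. Consequently:
\begin{itemize}
\item a semistable parabolic Higgs bundle is stable, and its underlying Higgs bundle is semistable;
\item a stable Higgs bundle is parabolically stable for every choice of invariant flags.
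\end{itemize}

Let $N$ be the moduli space of semistable parabolic Higgs bundles of rank $r$ with $\chi(E)=m$. Yokogawa \cite{Yok93} constructed it as a quasi-projective scheme and proved that the characteristic polynomial $N\to B_L$ is proper; see also \cite[Section 2]{LM10}. Forgetting the flags therefore gives a proper morphism
\[
\sigma\colon N\to M_L(m).
\]
Its image contains $\Mst$, since every endomorphism preserves some flag. The eigenvalues of the residues on the graded pieces of the flags define a morphism $\lambda\colon N\to\C^\Lambda$.

\begin{lemma}\label{lem:submersion}
The scheme $N$ is smooth. For $\emptyset\neq I\subsetneq\Lambda$, the function $\lambda_I$ has no critical point on $N$.
\end{lemma}

\begin{proof}
Fix a point of $N$. Let $\mathfrak b\subset\mathcal{E}nd(E)$ be the sheaf of endomorphisms preserving the flags, and let $\mathfrak n\subset\mathfrak b$ consist of those acting by zero on the graded pieces. Consider the complexes in degrees $0$ and $1$
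\[
\cD=[\mathfrak b\to\mathfrak b\otimes L],\qquad \cD_0=[\mathfrak b\to\mathfrak n\otimes L],
\]
with differential $[\theta,-]$. The tangent space of $N$ is $\bH^1(\cD)$, and obstructions lie in $\bH^2(\cD)$ \cite{BR94}.

The trace pairing gives $\mathfrak b^\vee\cong\mathfrak n(D)$. So the Serre dual of $\cD$ is $[\mathfrak n\to\mathfrak n\otimes L]$, and $\cD_0$ is its own Serre dual. By stability, the global sections of $\mathfrak b$ commuting with $\theta$ are the scalars. No non-zero scalar lies in $\mathfrak n$. Hence $\bH^2(\cD)=0$ and $\bH^2(\cD_0)\cong\C$. In particular $N$ is smooth.

The quotient $\cD/\cD_0$ is the sheaf $(\mathfrak b/\mathfrak n)\otimes L$ in degree $1$, and the residue identifies its space of sections with $\C^\Lambda$. We obtain an exact sequence
\[
\bH^1(\cD)\xrightarrow{\ d\lambda\ }\C^\Lambda\to\bH^2(\cD_0)\to0.
\]
Thus the image of $d\lambda$ is a hyperplane. The residue theorem for $\tr\theta$ gives $\lambda_\Lambda=0$ on $N$, so this hyperplane is $\{t_\Lambda=0\}$. For $\emptyset\neq I\subsetneq\Lambda$, the linear form $t_I$ does not vanish identically on it.
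\end{proof}

The next proposition takes the place of the support theorem.

\begin{proposition}\label{prop:support}
For $L=\omega_C(D)$, the sheaf $\cK^i_L(m)$ is the intermediate extension of its restriction to $\Bint$.
\end{proposition}

\begin{proof}
Let $\widetilde B\subset B_L\times\C^\Lambda$ be the variety of pairs $(a,t)$ such that, for each $x\in D$, the numbers $t_{x,1},\dots,t_{x,r}$ are the roots of $a$ in $L_x\cong\C$, with multiplicity. Then $h\circ\sigma$ factors as
\[
N\xrightarrow{\ \tilde h=(h\circ\sigma,\lambda)\ }\widetilde B\xrightarrow{\ \nu\ }B_L,
\]
with $\tilde h$ proper and $\nu$ finite.

If $C_a$ is not integral, it contains a spectral curve of degree $r'$ with $0<r'<r$. So $a$ has a factor $T^{r'}+a'_1T^{r'-1}+\dots+a'_{r'}$ with $a'_1\in H^0(C,\omega_C(D))$. The residues of $a'_1$ sum to zero, and hence so do the roots of this factor over $D$. This shows that
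\begin{equation}\label{eq:walls}
\nu^{-1}(B_L\setminus\Bint)\subset\bigcup_{\emptyset\neq I\subsetneq\Lambda}\{t_I=0\}.
\end{equation}
On the other hand, for each such $I$, Lemma~\ref{lem:submersion} together with (V1) and (V2) gives
\[
\phi_{t_I}\tilde h_*\Q_N\cong\tilde h_*\phi_{\lambda_I}\Q_N=0.
\]
By the decomposition theorem, $\tilde h_*\Q_N$ is a sum of shifted simple perverse sheaves. By (V3), none of them is supported in $\{t_I=0\}$. Their supports are irreducible, so by \eqref{eq:walls} each support meets $\nu^{-1}(\Bint)$. Each summand is thus an intermediate extension from this open set. Finite pushforward is t-exact and commutes with intermediate extension. Hence every perverse cohomology sheaf of $h_*\sigma_*\Q_N$ is an intermediate extension from $\Bint$.

This property passes to direct summands, so it remains to show that a shift of $\cP_L(m)$ is a summand of $\sigma_*\Q_N$. Apply the decomposition theorem to $\sigma$. Choose a dense open set $U\subset\Mst$ on which all the simple summands are shifted local systems. Since $\sigma$ is surjective over $U$, the semisimple local system $R^0\sigma_*\Q_N|_U$ contains $\Q_U$. Therefore the intermediate extension of $\Q_U[n+1]$ is a summand of $\sigma_*\Q_N[n+1]$. By Lemma~\ref{lem:IC}, this extension is $\cP_L(m)$.
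\end{proof}

\subsection{Proof of \texorpdfstring{$\chi$}{chi}-Independence}

\begin{theorem}[= Theorem \ref{thm:2}]\label{thm:higgs}
If $\deg L>2g-2$, then $\cK^i_L(m)\cong\cK^i_L(m+1)$ for all $i,m\in\Z$.
\end{theorem}

\begin{proof}
For a reduced effective divisor $D'$ of large degree, $L(D')\otimes\omega_C^{-1}$ is very ample. By Bertini's theorem, $L(D')\cong\omega_C(D)$ with $D$ reduced and effective of degree at least $3$. By Proposition~\ref{prop:poles} we may assume that $L=\omega_C(D)$. By Proposition~\ref{prop:support} it then suffices to find an isomorphism over $\Bint$.

Let $\mathcal C\to\Bint$ be the universal spectral curve, and let $\rho\colon S\to\Bint$ be the locus in $\mathcal C$ where this map is smooth. The diagonal section is a Cartier divisor on $\mathcal C\times_{\Bint}S$, of degree one on each fibre over $S$. Higgs bundles with characteristic polynomial $a\in\Bint$ are the rank one torsion-free sheaves on $C_a$. They have no proper non-zero invariant subbundles, so all of them are stable. Twisting by the diagonal thus gives an isomorphism of moduli stacks over $S$, and hence an isomorphism
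\[
M_L(m)\times_{B_L}S\cong M_L(m+1)\times_{B_L}S
\]
over $S$. Over $\Bint$, both $\cP_L(m)$ and $\cP_L(m+1)$ are the constant sheaf $\Q[n+1]$. By base change,
\[
\rho^*\cK^i_L(m)[1]\cong\rho^*\cK^i_L(m+1)[1].
\]
The fibres of $\rho$ are the smooth loci of integral curves, so they are non-empty and connected. For such a smooth morphism, $\rho^*[1]$ is fully faithful on perverse sheaves \cite[Proposition 4.2.5]{BBD82}. The isomorphism therefore descends to $\Bint$.
\end{proof}

\begin{corollary}[= Theorem \ref{thm:1}]\label{cor:main}
For all $m,m',i\in\Z$,
\[
\cH^i(\HC_*\phi_{M_{X_c}(m)})\cong\cH^i(\HC_*\phi_{M_{X_c}(m')}).
\]
\end{corollary}

\begin{proof}
Pushforward of cycles along $q$ gives a morphism $b\colon\Chow_{r[C]}(X_c)\to B_L$ with $b\circ\HC=h_{X_c}$. We claim that $b$ is injective. As $q$ contracts no compact curve, it suffices to show that compact integral curves $\Gamma,\Gamma'\subset X_c$ with $q(\Gamma)=q(\Gamma')$ are equal. Let $\Sigma$ be the normalisation of a one-dimensional component of $\Gamma\times_Y\Gamma'$. The two maps $\Sigma\to X_c$ have images $\Gamma$ and $\Gamma'$, and they differ by a section of the pullback of $\omega_Y$. That line bundle has negative degree, so the maps coincide. This proves the claim.

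Since $h_{X_c}$ is proper and the Chow variety is separated, $\HC$ is proper. Let $W$ be the union of the images of $M_{X_c}(m)$ and $M_{X_c}(m')$. It is closed in the Chow variety, and it is proper over $B_L$ because the two moduli spaces are. Thus $b|_W$ is finite and injective, so $(b|_W)_*$ is t-exact and fully faithful. By \eqref{eq:XtoL}, it sends the two sheaves in the statement to $\phi_f\cK^i_L(m)$ and $\phi_f\cK^i_L(m')$. These are isomorphic by Theorem~\ref{thm:higgs}.
\end{proof}

\end{document}
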